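\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\MA}{\mathcal{M}_{\mathrm{Anosov}}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\nv}{\nabla_{\V}}
\newcommand{\nh}{\nabla_{\HH}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Ceki\'c and Lefeuvre proved that, on a closed manifold of dimension $\geq 3$, the X-ray transform of symmetric tensors of any degree is solenoidally injective for a generic Anosov metric. We give a short proof of this theorem without microlocal analysis. It yields an open and dense set of metrics in the $C^k$-topology for every $2\leq k\leq\infty$.

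The Pestov identity shows that the dimension of a space of $H^1$ solutions to the transport equation is upper semicontinuous in the metric. Where this dimension is locally constant, a rapidly oscillating perturbation of the metric and a weak limit give the injectivity.
\end{abstract}

\title[Generic injectivity of the X-ray transform: an elementary proof]{An elementary proof of the generic injectivity of the X-ray transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout the paper, $M$ is a smooth closed connected manifold of dimension $n$. A smooth metric $g$ on $M$ has a unit tangent bundle $SM=S_gM$ and a geodesic flow $(\varphi_t)_{t\in\R}$, with generator $X=X_g$. The metric is \emph{Anosov} if there are a continuous invariant splitting
\[
T(SM)=\R X\oplus E_s\oplus E_u
\]
and constants $C,\lambda>0$ such that $\|\dd\varphi_t|_{E_s}\|+\|\dd\varphi_{-t}|_{E_u}\|\leq Ce^{-\lambda t}$ for $t\geq0$. We write $\MA$ for the set of these metrics. It contains every negatively curved metric on $M$.

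\subsection{Generic injectivity of the X-ray transform}

The \emph{X-ray transform} of a smooth symmetric $m$-tensor $f$ assigns to each closed unit speed geodesic $\gamma$, of length $L(\gamma)$, the number
\[
I^g_mf(\gamma):=\frac{1}{L(\gamma)}\int_0^{L(\gamma)}f_{\gamma(t)}(\dot\gamma(t),\dots,\dot\gamma(t))\,\dd t.
\]
It vanishes on the \emph{potential} tensors $f=D_gp$, where $p$ is a smooth symmetric $(m-1)$-tensor ($p=0$ if $m=0$) and $D_g$ is the symmetrized covariant derivative. One calls $I^g_m$ \emph{solenoidally injective}, or \emph{s-injective}, when its kernel contains nothing else. This is conjectured for all Anosov metrics. The known cases include:
\begin{itemize}
\item the degrees $m=0,1$ \cite{DS03};
\item non-positive curvature \cite{GK80,CS98}, and more generally a lower bound, depending on $m$ and $n$, on the terminator value \cite{PSU15};
\item surfaces \cite{PSU14,Gui17}.
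\end{itemize}
In general, the potential tensors have finite codimension in the kernel \cite{DS03}. For simple manifolds with boundary and $m=2$, Stefanov and Uhlmann \cite{SU05} obtained generic s-injectivity by way of analytic metrics. In the closed case, generic s-injectivity is the main theorem of Ceki\'c and Lefeuvre \cite[Theorem 1.1]{CL21}. We give a simpler proof of it, in the following form.

\begin{theorem}
\label{theorem:main}
Assume that $n\geq3$ and let $k\in\{2,3,\dots\}\cup\{\infty\}$. For each $m\in\Z_{\geq0}$, there is a set $\mc{R}_m\subset\MA$, open and dense in the $C^k$-topology, such that $I^g_m$ is s-injective for every $g\in\mc{R}_m$. Hence all the transforms $I^g_m$ are s-injective when $g$ lies in the residual set $\mc{R}:=\cap_{m\geq0}\mc{R}_m$.
\end{theorem}

The statement in \cite{CL21} is the case of a large, unspecified integer $k=k_0$. For $k=\infty$, Baire's theorem shows that $\mc{R}$ is dense in the $C^\infty$-topology. The sets $\mc{R}_m$ that we construct are invariant under diffeomorphisms. The article \cite{CL21} also contains a separate theorem on generic connections, which we do not discuss.

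\subsection{Consequences for rigidity problems}

The s-injectivity of $I^g_2$ implies that $g$ is spectrally rigid \cite{GK80} and that the marked length spectrum is locally injective near $g$, modulo isometries \cite{GL19,GKL22}. As observed in \cite{CL21}, both properties therefore hold for generic Anosov metrics.

\subsection{Strategy of proof and outline}

The proof in \cite{CL21} replaces $I^g_m$ by Guillarmou's pseudodifferential operator $\Pi^g_m$, which is built from the meromorphic continuation of the resolvent of $X$. It computes the second variation, with respect to $g$, of the small eigenvalues of a related operator. This variation is shown to be a pseudodifferential quadratic form, and its principal symbol is then analyzed.

We work with the transport equation $Xu=f$ itself and use none of these steps. Let $N(g)$ be the dimension of the space of $u\in H^1(SM)$ for which $Xu$ is a solenoidal $m$-tensor. The proof has three parts.
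\begin{enumerate}
\item The Pestov identity gives an $H^1$ estimate for the transport equation, locally uniform in $g$. It follows that $N$ is finite and upper semicontinuous, so it is locally constant on an open dense set. This set is $\mc{R}_m$.
\item Let $g\in\mc{R}_m$ and $I^g_mf=0$, so that $f=Xu$ with $u$ smooth. Add to $g$ a very small multiple of $\sin(j\psi)h$, where $\psi$ is a function and $h$ a symmetric $2$-tensor. Because $N$ does not drop, $u$ can be corrected into a solution for the new metric, with an $H^1$ bound on the correction. A weak limit as $j\to\infty$ shows that $h(v,v)\,\dd_vu(\nabla\psi)$ is a polynomial of degree $m$ in $v$ on each equator $\{\dd\psi_x(v)=0\}$.
\item This forces $u$ to be a polynomial of degree $m-1$ in $v$, so $f$ is potential.
\end{enumerate}
Only $u$ has to be smooth in the second part, while the correction merely lies in $H^1$. This is why we need no regularity theorem for $H^1$ solutions.

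Several ingredients come from earlier work. The first part adapts the finiteness argument of Dairbekov and Sharafutdinov \cite{DS03}, see also \cite{Sha95,CS98}; we add a source term, weak solutions and uniformity in $g$. The use of high-frequency perturbations is due to \cite{CL21}. So is the obstruction $h(v,v)\,\dd_vu(\nabla\psi)$, which appears there in the symbol of the second variation. The algebraic fact in the third part is contained in \cite[Section 3]{CL21}, and we give it a shorter proof. The weak limit is taken as in the method of oscillating test functions in homogenization.

The classical facts that we use are stated in \S\ref{section:preliminaries}. The algebraic lemma is proved in \S\ref{section:spherical}, the estimate in \S\ref{section:estimate}, and Theorem \ref{theorem:main} in \S\ref{section:generic}.

\section{Technical preliminaries}
\label{section:preliminaries}

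The integer $m\geq0$ is fixed from now on. Functions are real-valued unless we say otherwise.

\subsection{Geometry of the unit tangent bundle}

We follow \cite{Pat99} and \cite[Section 2]{PSU15}. In the splitting $T(SM)=\R X\oplus\HH\oplus\V$ into flow, horizontal and vertical directions, the Sasaki gradient of a function $u$ has components $Xu$, $\nh u$ and $\nv u$. We identify $\HH$ and $\V$ at $(x,v)$ with $v^\perp\subset T_xM$. On fields with values in $v^\perp$, the vector field $X$ acts by covariant differentiation along geodesics, and the curvature acts by $Rw:=R_x(w,v)v$.

Let $\|\bullet\|$ and $(\bullet,\bullet)$ be the $L^2$ norm and inner product of the Liouville measure. For $u\in C^\infty(SM)$ one has the commutator formula and the \emph{Pestov identity} \cite[Lemma 2.1 and Proposition 2.2]{PSU15}:
\begin{gather}
\label{equation:commutator}
X\nv u=\nv Xu-\nh u,\\
\label{equation:pestov}
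\|\nv Xu\|^2=\|X\nv u\|^2-(R\nv u,\nv u)+(n-1)\|Xu\|^2.
\end{gather}
We shall use the norms
\[
\|r\|_{\V}^2:=\|r\|^2+\|\nv r\|^2,\qquad\|u\|_{H^1}^2:=\|u\|_{\V}^2+\|\nh u\|^2+\|Xu\|^2.
\]
We also need Friedrichs' lemma \cite[Chapter II, \S7]{Tay81}: there are smoothing operators $J_\delta$ on $SM$ such that, for $s\in\{0,1\}$, $w\in H^s(SM)$ and any smooth vector field $Y$,
\begin{equation}
\label{equation:friedrichs}
J_\delta w\to w\quad\text{and}\quad[Y,J_\delta]w\to0\quad\text{in $H^s(SM)$ as $\delta\to0$.}
\end{equation}

\subsection{Anosov metrics}
\label{ssection:anosov}

Let $g\in\MA$. We use three standard facts.

\subsubsection{The Liv\v{s}ic theorem}
If $F\in C^\infty(SM)$ integrates to zero over every closed orbit, then $F=Xu$ for some $u\in C^\infty(SM)$, see \cite{LMM86}.

\subsubsection{The Riccati equation}
The bundles $E_u,E_s\subset\HH\oplus\V$ are the graphs over $\HH$ of continuous fields $U_+,U_-$ of symmetric endomorphisms of $v^\perp$. These fields are differentiable along the flow and satisfy
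\begin{equation}
\label{equation:riccati}
XU_\pm+U_\pm^2+R=0,
\end{equation}
see \cite{Ebe73,Kli74,Pat99}. Since $E_s\cap E_u=\{0\}$, the difference $U_+-U_-$ is invertible on $v^\perp$.

\subsubsection{Dependence on the metric}
Anosov vector fields form a $C^1$-open set, on which the stable and unstable bundles vary continuously for the uniform topology. This follows from the cone criterion, see \cite[Chapter 5]{FH19}. If $g'\to g$ in $C^2$, then $X_{g'}$, carried to $S_gM$ by radial projection, tends to $X_g$ in $C^1$. Hence $\MA$ is $C^2$-open and
\begin{equation}
\label{equation:continuity}
U^{g'}_\pm\to U^g_\pm\quad\text{uniformly as $g'\to g$ in $C^2$.}
\end{equation}
Here $U_\pm(x,v)$ is extended to an endomorphism of $T_xM$ vanishing on $v$, and then to all $v\neq0$ by homogeneity of degree $0$.

\subsection{Symmetric tensors and homogeneous functions}
\label{ssection:tensors}

\subsubsection{Homogeneous functions}
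To compare different metrics, we work with positively homogeneous functions on $TM\setminus\{0\}$. In an equation $X_gu=F$, the function $u$ always has degree $m-1$ and $F$ has degree $m$. This is consistent, because the geodesic vector field
\[
X_g=v^a\partial_{x^a}-\Gamma^c_{ab}(x)v^av^b\partial_{v^c}
\]
is defined on all of $TM$, is tangent to $S_gM$ and raises the degree by one.

A homogeneous function of given degree is determined by its restriction to $S_gM$, and we measure it there. The radial projection between two unit tangent bundles preserves the fibres. Hence each of the norms $\|\bullet\|$, $\|\bullet\|_{\V}$ and $\|\bullet\|_{H^1}$ is replaced by an equivalent one when $g$ is replaced by $g'$, uniformly for $g'$ that is $C^1$-close to $g$.

Write $\dd_vu$ for the differential of $u(x,\bullet)$ at $v\in T_xM$, and let $B$ be the tensor $\nabla^{g'}-\nabla^g$. Then
\begin{equation}
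\label{equation:difference}
(X_{g'}-X_g)u=-\dd_vu(B(v,v)).
\end{equation}
Euler's relation $\dd_vu(v)=(m-1)u$ controls the radial derivative, so for $g'$ near $g$,
\begin{equation}
\label{equation:difference-bound}
\|(X_{g'}-X_g)u\|\leq C\|g'-g\|_{C^1}\|u\|_{H^1}.
\end{equation}

\subsubsection{Symmetric tensors}
We identify a symmetric tensor $f$ with the fibrewise polynomial function $f_x(v,\dots,v)$. This does not involve the metric, and it gives $X_gp=D_gp$. Let $\mc{P}_m$ be the space of symmetric $m$-tensors with $L^2$ coefficients. Polynomials of degree $m$ form a finite-dimensional space in each fibre. Therefore, on $\mc{P}_m$, the norm $\|f\|$ is equivalent to the $L^2$ norm of the coefficients and controls the $L^2$ norm of each vertical derivative of $f$, of any order, locally uniformly in $g$. In particular $\mc{P}_m$ is closed, hence weakly closed, in $L^2(SM)$.

We say that $f$ is \emph{$g$-solenoidal} if $f\in\mc{P}_m$ and
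\begin{equation}
\label{equation:solenoidal}
\int_M\langle f,D_gp\rangle_g\,\dd\mathrm{vol}_g=0\quad\text{for all smooth symmetric $(m-1)$-tensors $p$.}
\end{equation}
For every smooth $f\in\mc{P}_m$ there is a smooth $p$ such that $f-D_gp$ is $g$-solenoidal, see \cite{CS98} or \cite[Section 2]{GL21}.

\section{On spherical harmonics}
\label{section:spherical}

For $\eta\in\R^n\setminus\{0\}$, consider the equator $\Ss_\eta:=\Ss^{n-1}\cap\eta^\perp$. The vector $\eta$ is tangent to the sphere at each $v\in\Ss_\eta$, so $\dd_vu(\eta)$ is defined there for any $u\in C^\infty(\Ss^{n-1})$.

\begin{lemma}
\label{lemma:spherical}
Let $n\geq3$ and let $u\in C^\infty(\Ss^{n-1})$ satisfy $u(-v)=(-1)^{m-1}u(v)$. Assume that:
\begin{itemize}
\item[$(*)$] for every $\eta\neq0$ and every quadratic form $h$, the function $h(v,v)\,\dd_vu(\eta)$ agrees on $\Ss_\eta$ with a homogeneous polynomial of degree $m$.
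\end{itemize}
Then $u$ is the restriction of a homogeneous polynomial of degree $m-1$ (and $u=0$ if $m=0$).
\end{lemma}

\begin{proof}
Let $W$ be the space of complex-valued smooth functions satisfying $(*)$. By linearity we may allow complex $h$ in $(*)$. The space $W$ is closed in $C^\infty(\Ss^{n-1})$ and invariant under $\mathrm{O}(n)$.

The spaces $\Omega_\ell$ of spherical harmonics of degree $\ell$ are irreducible, pairwise inequivalent representations of $\mathrm{O}(n)$, see \cite[Introduction, Theorem 3.1]{Hel00}. The projection onto $\Omega_\ell$ is thus given by integrating the group action against a character, and so it preserves $W$. Suppose that the component $u_\ell\in\Omega_\ell$ of $u$ is non-zero. Then $u_\ell\in W$, and $\Omega_\ell\subset W$ by irreducibility. Moreover $\ell\equiv m-1$ modulo $2$.

We claim that $\ell\leq m-1$. For $\ell=0$ this follows from parity. For $\ell\geq1$, put $z:=v_1+iv_2$ and apply $(*)$ to $v_3z^{\ell-1}\in\Omega_\ell$, with $\eta=\mathbf{e}_3$ and $h(v,v)=z^2$. We find that $z^{\ell+1}$ agrees with a polynomial of degree $m$ on the unit circle of the $(v_1,v_2)$-plane. Comparing Fourier series gives $\ell+1\leq m$.

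Hence $u$ is the restriction of $\sum_{\ell\leq m-1}|v|^{m-1-\ell}u_\ell(v)$, where each $u_\ell$ is seen as a harmonic polynomial. Only even powers of $|v|$ occur in this sum.
\end{proof}

\section{A uniform estimate for the transport equation}
\label{section:estimate}

The analytic input of the proof is the following estimate. It involves only \emph{vertical} derivatives of the source term $r$, so it applies to sources which oscillate rapidly in $x$.

\begin{proposition}
\label{proposition:estimate}
Every $g_0\in\MA$ has a $C^2$-neighbourhood $\mc{U}\subset\MA$ and a constant $C>0$ with the following property. If $g\in\mc{U}$, $u\in H^1$ and
\begin{equation}
\label{equation:transport}
X_gu=f+r,\qquad\text{with $f$ $g$-solenoidal and $\|r\|_{\V}<\infty$,}
\end{equation}
then $\|u\|_{H^1}\leq C(\|u\|+\|r\|_{\V})$.
\end{proposition}

\subsection{Proof of the estimate}

We first rewrite the Pestov identity.

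\begin{lemma}
\label{lemma:identity}
Let $g\in\MA$ and let $u\in H^1$ satisfy \eqref{equation:transport}. Set $G_\pm:=\nh u+U_\pm\nv u$. Then
\begin{equation}
\label{equation:identity}
\|G_\pm\|^2+(n-1+2m)\|Xu\|^2=2(\nv f,U_\pm\nv u)+2(\nv r,G_\pm)+2m(r,Xu).
\end{equation}
\end{lemma}

\begin{proof}
We show that every $u\in H^1$ with $\nv Xu\in L^2$ and every $g$-solenoidal $f$ satisfy
\begin{gather}
\label{equation:first}
\|G_\pm\|^2+(n-1)\|Xu\|^2=2(\nv Xu,G_\pm),\\
\label{equation:second}
(\nv f,\nh u)=-m(f,Xu).
\end{gather}
Substituting $Xu=f+r$ in the right-hand side of \eqref{equation:first} and using \eqref{equation:second} then gives \eqref{equation:identity}.

It is enough to prove these two formulas for smooth $u$. Indeed, by \eqref{equation:friedrichs} we have $J_\delta u\to u$ in $H^1$ and, for every smooth vertical vector field $V$,
\[
VXJ_\delta u=V[X,J_\delta]u+[V,J_\delta]Xu+J_\delta VXu\to VXu\quad\text{in $L^2$.}
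\]

Let $Z:=\nv u$. The function $X\langle U_\pm Z,Z\rangle$ has integral zero, so \eqref{equation:riccati} gives $2(XZ,U_\pm Z)=\|U_\pm Z\|^2+(RZ,Z)$. Together with \eqref{equation:commutator}, this yields
\[
\|XZ\|^2-(RZ,Z)=\|XZ-U_\pm Z\|^2=\|\nv Xu-G_\pm\|^2.
\]
Inserting this in \eqref{equation:pestov} and expanding the square proves \eqref{equation:first}.

Formula \eqref{equation:second} is trivial for $m=0$. For $m\geq1$, identify vectors with covectors and define the symmetric tensor $p_x:=\int_{S_xM}u(x,v)\,v^{\otimes(m-1)}\,\dd v$. Parallel transport is an isometry between the spheres $S_xM$, hence
\[
(\nabla p)_x=\int_{S_xM}\big(\nh u+(Xu)v\big)\otimes v^{\otimes(m-1)}\,\dd v.
\]
At a unit vector $v$, the Euclidean gradient of the polynomial $f$ is $mf_x(\bullet,v,\dots,v)=\nv f+mfv$. Therefore
\[
m\langle f,Dp\rangle_x=m\langle f,\nabla p\rangle_x=\int_{S_xM}\big(\langle\nv f,\nh u\rangle+mf\,Xu\big)\,\dd v.
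\]
By \eqref{equation:solenoidal}, the integral over $M$ vanishes. This is \eqref{equation:second}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:estimate}]
All norms in this proof are those of $g$. We may assume that $\|r\|<\|u\|_{H^1}$, since otherwise there is nothing to prove. Then $\|f\|\leq2\|u\|_{H^1}$.

By \eqref{equation:continuity}, we can choose $\mc{U}$ on which $U_\pm$ and $(U_+-U_-)^{-1}$ are uniformly bounded. Since $G_+-G_-=(U_+-U_-)\nv u$, the fields $G_+$ and $G_-$ control $\nv u$, and then also $\nh u$. Adding the two identities \eqref{equation:identity}, we get
\begin{equation}
\label{equation:almost}
\|u\|_{H^1}^2\leq C\sum_\pm|(\nv f,U_\pm\nv u)|+C(\|u\|+\|r\|_{\V})\|u\|_{H^1}.
\end{equation}

Given $\eps>0$, choose smooth fields $A_\pm(x,v)\in\mathrm{End}(T_xM)$, homogeneous of degree $0$, which are uniformly $\eps/2$-close to $U^{g_0}_\pm$. By \eqref{equation:continuity}, we can shrink $\mc{U}$ so that they are $\eps$-close to $U^g_\pm$ for all $g\in\mc{U}$. In $(\nv f,A_\pm\nv u)$, integrate by parts on each sphere to move the derivative off $u$. The vertical derivatives of $f$ are controlled by $\|f\|$, so this term is at most $C_\eps\|f\|\|u\|$ in absolute value. Thus
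\[
|(\nv f,U_\pm\nv u)|\leq\|f\|\big(C\eps\|u\|_{H^1}+C_\eps\|u\|\big),
\]
where $C$ does not depend on $\eps$. Insert this in \eqref{equation:almost} and divide by $\|u\|_{H^1}$:
\[
\|u\|_{H^1}\leq C\eps\|u\|_{H^1}+C_\eps\|u\|+C\|r\|_{\V}.
\]
We conclude by fixing $\eps$ so that $C\eps\leq1/2$.
\end{proof}

\subsection{The space of weak solutions}

For $g\in\MA$, we set
\[
K_g:=\{u\in H^1\mid X_gu\text{ is $g$-solenoidal}\},\qquad N(g):=\dim K_g.
\]
In the next lemma, norms and orthogonality refer to the limit metric $g$.

\begin{lemma}
\label{lemma:kernel}
Let $g_j\to g$ in $\MA$ for the $C^2$-topology.
\begin{enumerate}
\item We have $N(g)<\infty$, and $N(g_j)\leq N(g)$ for large $j$.
\item Assume that $N(g_j)=N(g)$ for all $j$. Let $w_j\in H^1$ be $L^2$-orthogonal to $K_{g_j}$ and satisfy $X_{g_j}w_j=q_j+r_j$, where $q_j$ is $g_j$-solenoidal and $\|r_j\|_{\V}$ is bounded. Then $w_j$ is bounded in $H^1$.
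\end{enumerate}
\end{lemma}

\begin{proof}
Both parts follow from one claim: \emph{if $u_j\in H^1$, $\|u_j\|=1$ and $X_{g_j}u_j=f_j+\rho_j$, with $f_j$ $g_j$-solenoidal and $\|\rho_j\|_{\V}\to0$, then a subsequence of $u_j$ converges in $L^2$ to an element of $K_g$.}

To prove it, note that $u_j$ is bounded in $H^1$ by Proposition \ref{proposition:estimate}. By Rellich's theorem, a subsequence converges to some $u$, weakly in $H^1$ and strongly in $L^2$. By \eqref{equation:difference-bound}, $f_j\to X_gu$ weakly in $L^2$, so $X_gu\in\mc{P}_m$. Since $g_j\to g$ and $D_{g_j}p\to D_gp$ uniformly for each smooth $p$, condition \eqref{equation:solenoidal} passes to the limit. Hence $u\in K_g$.

(1) For the constant sequence $g_j=g$, the claim says that the $L^2$ unit sphere of $K_g$ is compact, so $N(g)<\infty$. Suppose that $N(g_j)>N(g)$ along a subsequence. Apply the claim successively to the members of an orthonormal family of size $N(g)+1$ in $K_{g_j}$. The limits form an orthonormal family of the same size in $K_g$, which is impossible.

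(2) By Proposition \ref{proposition:estimate}, it suffices to bound $\|w_j\|$. Suppose that $\|w_j\|\to\infty$ along a subsequence. Apply the claim to $w_j/\|w_j\|$ and to the members of an orthonormal basis of $K_{g_j}$. This again produces $N(g)+1$ orthonormal elements of $K_g$.
\end{proof}

\section{Generic injectivity with respect to the metric}
\label{section:generic}

Theorem \ref{theorem:main} will follow from Lemma \ref{lemma:kernel} and the next statement.

\begin{proposition}
\label{proposition:main}
Let $n\geq3$ and $g\in\MA$. If $N$ is constant on a $C^\infty$-neighbourhood of $g$, then $I^g_m$ is s-injective.
\end{proposition}

In its proof, $X$, $\nabla$, $SM$ and all norms refer to $g$.

\subsection{An oscillating perturbation}

Given $\psi\in C^\infty(M)$ and a smooth symmetric $2$-tensor $h$, set
\begin{equation}
\label{equation:perturbation}
g_j:=g+j^{-1}e^{-j}\sin(j\psi)\,h.
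\end{equation}
Because of the factor $e^{-j}$, we have $g_j\to g$ in $C^\infty$. In particular $g_j\in\MA$ for large $j$.

\begin{lemma}
\label{lemma:source}
Let $u$ be smooth on $TM\setminus\{0\}$ and homogeneous of degree $m-1$. Set $r_j:=e^j(X_{g_j}-X)u$. Then $\|r_j\|_{\V}$ is bounded and $\|r_j-\cos(j\psi)b\|\to0$, where
\begin{equation}
\label{equation:b}
b(x,v):=\tfrac12h(v,v)\,\dd_vu(\nabla\psi)-\dd\psi(v)\,\dd_vu\big(h(v,\bullet)^\sharp\big).
\end{equation}
\end{lemma}

\begin{proof}
By the Koszul formula, the tensor $B_j:=\nabla^{g_j}-\nabla$ satisfies
\[
g_j(B_j(v,v),w)=(\nabla_vg_j)(v,w)-\tfrac12(\nabla_wg_j)(v,v).
\]
Since $e^j\nabla g_j=\cos(j\psi)\,\dd\psi\otimes h+\mc{O}_{C^0}(1/j)$, we obtain
\[
e^jB_j(v,v)=\cos(j\psi)\Big(\dd\psi(v)\,h(v,\bullet)^\sharp-\tfrac12h(v,v)\nabla\psi\Big)+\mc{O}(|v|^2/j).
\]
By \eqref{equation:difference}, $r_j=-\dd_vu(e^jB_j(v,v))$, which gives the limit. The coefficients of $e^jB_j$ are bounded functions of $x$ alone, so the vertical derivatives of $r_j$ are bounded as well.
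\end{proof}

\subsection{Assuming the dimension is locally constant}

\begin{proof}[Proof of Proposition \ref{proposition:main}]
Let $f$ be a smooth symmetric $m$-tensor with $I^g_mf=0$. The Liv\v{s}ic theorem gives $u\in C^\infty(SM)$ with $Xu=f$. The function $(-1)^{m-1}u(x,-v)$ solves the same equation. Averaging the two, we may assume that $u(x,-v)=(-1)^{m-1}u(x,v)$. We extend $u$ by homogeneity of degree $m-1$.

It suffices to check condition $(*)$ of Lemma \ref{lemma:spherical} in every fibre. Indeed, $u$ is then a smooth symmetric $(m-1)$-tensor, and $f=Xu=D_gu$ is potential. So we fix $x_0\in M$, a vector $\eta\in T_{x_0}M\setminus\{0\}$ and a quadratic form on $T_{x_0}M$. We extend the form to a smooth tensor $h$ and choose $\psi$ with $\nabla\psi(x_0)=\eta$. Let $g_j$, $r_j$ and $b$ be as in \eqref{equation:perturbation} and Lemma \ref{lemma:source}. We only consider $j$ so large that $g_j\in\MA$ and $N(g_j)=N(g)$.

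\medskip

\emph{1. Correcting the solution.} Choose a smooth $(m-1)$-tensor $p_j$ such that $f-D_{g_j}p_j$ is $g_j$-solenoidal. Let $\kappa_j$ be the $L^2$-orthogonal projection of $u-p_j$ onto the finite-dimensional space $K_{g_j}$, and put
\[
w_j:=e^j(u-p_j-\kappa_j),\qquad q_j:=e^j(f-D_{g_j}p_j-X_{g_j}\kappa_j).
\]
Then $w_j\in H^1$ is orthogonal to $K_{g_j}$, the tensor $q_j$ is $g_j$-solenoidal, and $X_{g_j}w_j=q_j+r_j$. By Lemma \ref{lemma:source} and Lemma \ref{lemma:kernel}(2), $w_j$ is bounded in $H^1$. Using \eqref{equation:difference-bound} and Lemma \ref{lemma:source} again, we get
\begin{equation}
\label{equation:corrector}
Xw_j=q_j+\cos(j\psi)\,b+o_{L^2}(1).
\end{equation}
In particular, $q_j$ is bounded in $\mc{P}_m$.

\medskip

\emph{2. The weak limit.} Let $O:=\{|\nabla\psi|>|\eta|/2\}$, an open neighbourhood of $x_0$. On $SM|_O$, let $T$ be the horizontal lift of $\nabla\psi/|\nabla\psi|^2$, and write
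\[
X=\dd\psi(v)\,T+Y.
\]
Since $T\psi=1$ and $X\psi=\dd\psi(v)$, we have $Y\psi=0$. Multiplying \eqref{equation:corrector} by $\cos(j\psi)$ therefore gives
\begin{equation}
\label{equation:tested}
\dd\psi(v)\cos(j\psi)\,Tw_j+Y\big(\cos(j\psi)\,w_j\big)=\cos(j\psi)\,q_j+\cos^2(j\psi)\,b+o_{L^2}(1).
\end{equation}
By the bounds of the first step, we can pass to a subsequence along which:
\begin{itemize}
\item $w_j$ converges strongly in $L^2(SM)$;
\item $\cos(j\psi)\,Tw_j$ converges weakly to some $\theta\in L^2(SM|_O)$;
\item $\cos(j\psi)\,q_j$ converges weakly to some $q\in\mc{P}_m$.
\end{itemize}
On $O$, the function $\psi$ can be taken as a local coordinate. The Riemann--Lebesgue lemma then shows that $\cos(j\psi)\,w_j\to0$ and $\cos^2(j\psi)\,b\to b/2$, weakly in $L^2(SM|_O)$. The limit of \eqref{equation:tested} in the sense of distributions is thus
\begin{equation}
\label{equation:limit}
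\dd\psi(v)\,\theta=q+\tfrac12b\quad\text{on $SM|_O$.}
\end{equation}

\medskip

\emph{3. Restriction to the equator.} For almost every $x\in O$, the function $q+b/2$ is smooth on $S_xM$. By \eqref{equation:limit} and Fubini's theorem, its quotient by $\dd\psi_x(v)$ lies in $L^2(S_xM)$. But $1/\dd\psi_x(v)$ is not square integrable near any point of the equator $\{\dd\psi_x(v)=0\}$. Hence $q+b/2$ vanishes on the equator, and \eqref{equation:b} gives
\[
h(v,v)\,\dd_vu(\nabla\psi(x))=-4q(x,v)\quad\text{for all $v\in S_xM\cap\ker\dd\psi_x$.}
\]
Near $x_0$, identify these equators with $\Ss^{n-2}$ by a smooth orthonormal frame of $\ker\dd\psi$. The left-hand side becomes a continuous function of $x$ with values in $C^0(\Ss^{n-2})$. For almost every $x$, it lies in the finite-dimensional subspace of homogeneous polynomials of degree $m$. It therefore does so at $x=x_0$, which is condition $(*)$.
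\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $\mc{R}_m$ be the set of $g\in\MA$ such that $N$ is constant on a $C^k$-neighbourhood of $g$. This set is $C^k$-open by definition, and it is invariant under diffeomorphisms because $N$ is. A $C^k$-neighbourhood is also a $C^\infty$-neighbourhood, so $I^g_m$ is s-injective for $g\in\mc{R}_m$ by Proposition \ref{proposition:main}.

To prove density, let $\mc{W}\subset\MA$ be a non-empty $C^k$-open set. Since $N$ takes values in $\Z_{\geq0}$, it attains its minimum over $\mc{W}$ at some metric $g$. As $k\geq2$, Lemma \ref{lemma:kernel}(1) gives $N\leq N(g)$ on a $C^k$-neighbourhood of $g$ contained in $\mc{W}$. By minimality, $N$ is constant on this neighbourhood. Hence $g\in\mc{R}_m\cap\mc{W}$.
\end{proof}

\begin{remark}
The assumption $n\geq3$ is used only in Lemma \ref{lemma:spherical}. For $n=2$, an equator is a pair of antipodal points and $(*)$ holds for every $u$ of the given parity. The argument of \cite{CL21} has the same limitation. Surfaces are covered by \cite{Gui17}.
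\end{remark}

\begin{remark}
The set $\mc{R}_m$ does not in fact depend on $k$: it consists of all the Anosov metrics for which $I^g_m$ is s-injective. That set is therefore both $C^2$-open and $C^\infty$-dense. This complement is not needed for Theorem \ref{theorem:main}, and it uses the following microlocal results \cite[Theorem 1.1 and Section 3]{Gui17}.

There is an operator $\Pi$ which maps $C^\infty(SM)$ to flow-invariant distributions in $H^{-1}(SM)$, with wavefront set in the union of the annihilators of $\R X\oplus E_s$ and $\R X\oplus E_u$. The bilinear form $(f,\Pi f')$ on $m$-tensors defines a pseudodifferential operator $\Pi_m$ which is elliptic on solenoidal tensors. Finally, if $u\in H^1$ and $Xu$ is smooth, then $u$ is smooth.

Let $u\in K_g$ and $f:=Xu$, and let $f'$ be a smooth tensor. The wavefront set of $f$ lies in the annihilator of $\V$, so it is disjoint from that of $\Pi f'$. Taking the mollifiers $J_\delta$ bounded in $\Psi^0(SM)$, and using $X\Pi f'=0$ and \eqref{equation:friedrichs}, we get
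\[
(f,\Pi f')=\lim_{\delta\to0}(J_\delta Xu,\Pi f')=\lim_{\delta\to0}([J_\delta,X]u,\Pi f')=0.
\]
Thus $\Pi_mf=0$, so $f$ and $u$ are smooth. If $I^g_m$ is s-injective, then $f=0$ and $u$ is constant on $SM$ by transitivity of the flow. This means that $N(g)=1$, the least possible value. By Lemma \ref{lemma:kernel}(1), $N$ is then constant on a $C^2$-neighbourhood of $g$.
\end{remark}

\end{document}
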